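\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\rad}{\mathrm{rad}}

\title[Optimal conditions for bifurcation from the bubble]{Optimal conditions for bifurcation from the bubble in a system involving the critical Sobolev exponent}
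\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive finite energy solutions of
\[
-\Delta u_i=\sum_{j=1}^k a_{ij}u_j^{\frac{N+2}{N-2}}\quad\text{in }\R^N,\qquad i=1,\dots,k,
\]
along a continuous path of symmetric matrices with row sums one. We determine exactly which net crossings of eigenvalues force local or global bifurcation from the bubble, both for radial and for arbitrary solutions. No invertibility, simplicity or transversality is assumed, and several resonances may occur at once. For $k=2$ we show that each radial branch has bounded coupling, and that nontrivial radial solutions exist only in bands of the coupling parameter, separated by infinitely many gaps.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}

Let $N\ge3$ and $p=\frac{N+2}{N-2}$. This paper is devoted to the system
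\begin{equation}\label{sys}
\begin{cases}
-\Delta u_i=\sum_{j=1}^k a_{ij}u_j^{p}&\text{in }\R^N,\\
u_i>0,\quad u_i\in D^{1,2}(\R^N),
\end{cases}
\qquad i=1,\dots,k.
\end{equation}
Put $\one=(1,\dots,1)$. Unless otherwise stated, $A=(a_{ij})$ lies in the set $\cA_k$ of symmetric matrices with $A\one=\one$. If
\[
U(x)=[N(N-2)]^{\frac{N-2}4}(1+|x|^2)^{-\frac{N-2}2},
\]
then $U\one$ and its translations and dilations solve \eqref{sys}. These are the \emph{trivial} solutions. By \cite{CGS}, there are no others with equal components.

Let $\Lambda_1=1,\Lambda_2,\dots,\Lambda_k$ be the eigenvalues of $A$. Gladiali, Grossi and Troestler \cite{GGT1} showed that the linearization at $U\one$ has additional kernel exactly when some $\Lambda_i$, $i\ge2$, equals one of the \emph{levels}
\begin{equation}\label{levels}
\lambda_n=\frac{(2n+N-2)(2n+N)}{N(N+2)},\qquad n=0,1,2,\dots
\end{equation}
We then call $A$ \emph{resonant}. Their main theorem yields a local curve of nontrivial radial solutions for a $C^1$ path $A(\alpha)$ in $\cA_k$ such that, for some $\bar\alpha$ and $i\ge2$,
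\begin{itemize}
\item[(H1)] $\Lambda_i(\bar\alpha)=\lambda_n$ with $n\ge2$;
\item[(H2)] no $\Lambda_j(\bar\alpha)$ with $j\ne1,i$ is a level;
\item[(H3)] $\Lambda_i'(\bar\alpha)\ne0$;
\item[(H4)] $A(\bar\alpha)$ is invertible.
\end{itemize}
The closest later work known to us is \cite{GGT2}. For $k=2$, the same authors prove there that the radial branches satisfy the Rabinowitz alternative, and they find nonradial branches. They use the Kelvin transform and the exchange of the two components, and leave the case of more equations open.

We address two questions. Which of these assumptions are needed, for general $k$, to get local or global bifurcation? And, for $k=2$, do the branches provide radial solutions for all large values of the coupling?

\subsection{Main results and idea of the proofs}

An \emph{admissible path} is a continuous map $\alpha\mapsto A(\alpha)\in\cA_k$ on an open interval $I$, together with points $a<b$ of $I$ at which $A$ is not resonant. Its \emph{crossing sequence} $\chi=(\chi_n)_{n\ge0}$ is
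\[
\chi_n=m_n(A(b))-m_n(A(a)),\qquad m_n(A)=\#\{i\ge2:\Lambda_i>\lambda_n\}.
\]
Thus $\chi_n$ is the net number of eigenvalues that cross $\lambda_n$. We set
\[
\chi_\ev=\chi_0+\chi_2+\chi_4+\cdots,\qquad \chi_\od=\chi_1+\chi_3+\chi_5+\cdots.
\]
We regard $v=u/U$ as a function of $\xi=\frac{(2x,1-|x|^2)}{1+|x|^2}\in\Sp^N$, and denote by $\Omega$ the open set of maps in $C(\Sp^N,\R^k)$ with positive components. To factor out translations and dilations, we call $v$ \emph{balanced} if
\begin{equation}\label{bal}
\int_{\Sp^N}\xi\sum_{i=1}^k v_i^{p+1}=0 .
\end{equation}

\begin{definition}
An admissible path has \emph{bifurcation} if there are nontrivial solutions $u^j$ for $A(\alpha_j)$ with $\alpha_j\to\bar\alpha\in[a,b]$ and $u^j\to U\one$ in $D^{1,2}$.

Let $\cT=[a,b]\times\{\one\}$, and let $\Sigma$ be the closure in $I\times\Omega$ of the set of nontrivial balanced solutions $(\alpha,v)$. The path has \emph{global bifurcation} if the connected component of $\Sigma\cup\cT$ containing $\cT$ is noncompact, or contains a point $(\alpha,\one)$ with $\alpha\notin[a,b]$.

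\emph{Radial} and \emph{global radial} bifurcation, and the set $\Sigma_\rad$, are defined in the same way using radial solutions only. A sequence $\chi$ \emph{forces} one of these properties if every admissible path with crossing sequence $\chi$, of any size $k$, has it.
\end{definition}

Our main result settles all four cases.

\begin{theorem}\label{main}
Let $N\ge3$, and let $\chi$ be a finitely supported sequence of integers. Then $\chi$ forces
\begin{itemize}
\item[(i)] radial bifurcation if and only if $(\chi_0,\chi_\ev,\chi_\od)\ne(0,0,0)$;
\item[(ii)] global radial bifurcation if and only if at least one of $\chi_0,\chi_\ev,\chi_\od$ is odd;
\item[(iii)] bifurcation if and only if $\chi\ne0$;
\item[(iv)] global bifurcation if and only if $\chi_0$ is odd or $\chi_n\ne0$ for some $n\ge1$.
\end{itemize}
When a condition fails, there is a counterexample which is a real analytic path of positive definite matrices.
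\end{theorem}

In particular, (H1)--(H3) give a global radial branch for every $k$. Radial bifurcation also occurs whenever all the resonant eigenvalues cross their levels in the same direction, whatever their number. On the other hand, (H2) cannot simply be deleted: two simple eigenvalues may cross $\lambda_n$ and $\lambda_{n+2}$ transversally, in opposite directions, without any radial bifurcation. By (iv), a global branch still exists in that case.

The next result gives the smooth curve of \cite{GGT1} without (H4), and shows when the symmetry of $A$ is needed. Here $Y_n$ is the spherical harmonic of degree $n$ that depends only on $\xi_{N+1}$, normalized in $L^2$ and positive at $\xi_{N+1}=1$.

\begin{theorem}\label{curve}
Let $A(\alpha)$ be a $C^1$ path of real matrices with $A(\alpha)\one=\one$ satisfying {\rm(H1)--(H3)}, the eigenvalues being counted with algebraic multiplicity. Let $e$ be an eigenvector of $A(\bar\alpha)$ for $\lambda_n$.
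\begin{itemize}
\item[(i)] If the matrices are symmetric, or if $n$ is even, there is a $C^1$ curve $(\alpha(\e),u(\e))$ of radial solutions with $\alpha(0)=\bar\alpha$ and
\[
u(\e)=U\one+\e\,UY_n\,e+o(\e)\quad\text{in }D^{1,2}.
\]
\item[(ii)] For every odd $n\ge3$ there is a path of nonsymmetric $3\times3$ matrices satisfying {\rm(H1)--(H4)} with no radial bifurcation at $\bar\alpha$.
\end{itemize}
\end{theorem}

For $k=2$ we use $\Lambda=\Lambda_2$ as the parameter, so that $A=\frac12\bigl(\begin{smallmatrix}1+\Lambda&1-\Lambda\\1-\Lambda&1+\Lambda\end{smallmatrix}\bigr)$. Given $n\ge2$, consider the nontrivial radial solutions whose components are fixed ($n$ even) or exchanged ($n$ odd) by the Kelvin transform. Let $\cC_n$ be the component of their closure in $\R\times\Omega$ which contains $(\lambda_n,\one)$. We define $\lambda_\nu$ for real $\nu\ge0$ by \eqref{levels}.

\begin{theorem}\label{bands}
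Let $k=2$. There is an interval $J_N$, equal to $[-\ell_N,0]$ if $N\le5$, to $\{0\}$ if $N=6$ and to $[0,\ell_N]$ if $N\ge7$, where $0<\ell_N<1$, such that the following hold.
\begin{itemize}
\item[(i)] On each $\cC_n$ we have $1<\Lambda\le C(N)n^2$, and $\sup_{\R^N}\frac{|u_1-u_2|}{u_1+u_2}$ takes every value in $[0,1)$.
\item[(ii)] As $n\to\infty$, the intervals $I_n=\{\nu-n:(\lambda_\nu,v)\in\cC_n\text{ for some }v\}$ converge to $J_N$ in the Hausdorff distance.
\item[(iii)] For every $\e>0$ there is $\nu_0$ such that, if $\nu\ge\nu_0$ and $\operatorname{dist}(\nu,\N+J_N)\ge\e$, every radial solution with $\Lambda=\lambda_\nu$ is trivial.
\end{itemize}
\end{theorem}

Since $J_N$ has length less than one, the answer to the second question is negative in every dimension.

The starting point of the proofs is that \eqref{sys} is variational in the unknowns $u_i^p$, even if $A$ is singular. This is the dual principle of Clarke and Ekeland \cite{CE}. We impose \eqref{bal} through a Lagrange multiplier. As in \cite{GGT1}, a Pohozaev identity shows that the multiplier vanishes. We use it in the form of Kazdan and Warner \cite{KW}, which also works far from the bubble. After a reduction in the manner of \cite{AZ}, classical topological tools give the sufficient conditions. For (iv) we look at the highest weight of a circle action, as was done for gradient systems on spheres in \cite{GS} and the works cited there.

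Converses to abstract bifurcation theorems are known when the nonlinearity can be chosen freely, see \cite{AF,B,I}. Here it is fixed. We overcome this by placing auxiliary eigenvalues of $A$ very close to a level, which lets us prescribe the quartic part of the reduced functional.

In Theorem \ref{bands} we separate the branches by counting the zeros of $u_1-u_2$, an idea used in \cite{BDW} for a Schr\"odinger system. The interval $J_N$ comes from the phase shift of a limit equation.

\subsection{Related problems}

We leave two points open.

\smallskip
\textit{Question 1. What are the optimal conditions for a fixed $k$?}
\smallskip

Our sufficient conditions hold for every $k$, but the size of the counterexamples depends on $\chi$. Seven equations are enough for two crossings.

\smallskip
\textit{Question 2. For $k=2$, is $\cC_n$ a curve, and does every nontrivial radial solution with $\Lambda>1$ lie, up to dilation, on some $\cC_n$ or at one of its ends?}
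\smallskip

Section \ref{sec:lin} transfers the problem to the sphere. Section \ref{sec:bif} proves the existence statements of Theorems \ref{main} and \ref{curve}, and Section \ref{sec:opt} constructs the counterexamples. Theorem \ref{bands} is proved in Section \ref{sec:two}.

\section{Linearization on the sphere}\label{sec:lin}

Products and powers of vectors are taken componentwise. We give $\Sp^N$ total measure one, write $\langle f,g\rangle=\int_{\Sp^N}f\cdot g$, and denote the sup norm by $\|\cdot\|$. Let $\cH_n$ be the space of spherical harmonics of degree $n$, and put
\[
\cL=1-\tfrac4{N(N-2)}\Delta_{\Sp^N}.
\]
Then $\cL=p\lambda_n$ on $\cH_n$. Conformal covariance gives $-\Delta(Uv)=U^p\cL v$, and $u\mapsto u/U$ is an isomorphism from $D^{1,2}(\R^N)$ onto $H^1(\Sp^N)$. So \eqref{sys} becomes
\begin{equation}\label{sph}
\cL v=Av^p\quad\text{on }\Sp^N .
\end{equation}
Radial functions correspond to functions of $\xi_{N+1}$, and the Kelvin transform to the reflection $\xi_{N+1}\mapsto-\xi_{N+1}$. A trivial solution other than $v=\one$ is a strictly monotone function of some linear coordinate. Hence $\one$ is the only balanced trivial solution.

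\begin{lemma}\label{reg}
For any real matrix $A$, a solution of \eqref{sys} has $v\in C^2(\Sp^N,\R^k)$. If $u^j\to U\one$ in $D^{1,2}$ are solutions for a bounded sequence of matrices, then $\|v^j-\one\|\to0$. After translations and dilations tending to the identity, $v^j$ is balanced for large $j$. Dilations suffice if the $u^j$ are radial.
\end{lemma}

\begin{proof}
The sum $\sigma=\sum v_i$ satisfies $\cL\sigma=V\sigma$ with $|V|\le C\sigma^{p-1}\in L^{N/2}$. The Brezis--Kato argument \cite{BK} bounds $\sigma$ in every $L^r$, $r<\infty$. The bounds are uniform along the sequence, because $\sigma^{p-1}$ converges in $L^{N/2}$. Elliptic estimates give the first two claims.

The function $\delta^{\frac{N-2}2}u(y+\delta x)$ is balanced when
\[
\int_{\R^N}\xi\Bigl(\frac{x-y}\delta\Bigr)\sum_iu_i^{p+1}\,dx=0.
\]
The left side is a $C^1$ function of $(\delta,y)$ which depends continuously on $u\in L^{p+1}$. For $u=U\one$ it vanishes at $(1,0)$. Its differential there is invertible, since the functions $\partial_iU/U$ and $(x\cdot\nabla U+\frac{N-2}2U)/U$ span $\cH_1$. We conclude by the implicit function theorem, applied to $\delta$ alone in the radial case.
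\end{proof}

The linearization of $v-A\cL^{-1}v^p$ at $\one$ is a compact perturbation of the identity, and
\begin{equation}\label{lin}
(I-pA\cL^{-1})(cY)=(c-\lambda_n^{-1}Ac)\,Y\qquad(c\in\R^k,\ Y\in\cH_n).
\end{equation}
If $v=\one+\phi$ is balanced and $\phi$ is small, then for each $Y\in\cH_1$
\begin{equation}\label{bal2}
\langle\phi,\one Y\rangle=-\tfrac p2\langle\phi^2,\one Y\rangle+O(\|\phi\|^3).
\end{equation}

\begin{lemma}\label{nec}
If bifurcation occurs at $\bar\alpha$, then $A(\bar\alpha)$ is resonant.
\end{lemma}

\begin{proof}
Take nontrivial balanced solutions $\one+\phi^j$ with $\|\phi^j\|\to0$. By compactness, a subsequence of $\phi^j/\|\phi^j\|$ converges to a nonzero element of the kernel of \eqref{lin}. By \eqref{bal2} it is orthogonal to $\one\cH_1$, which is the whole kernel when $A(\bar\alpha)$ is not resonant.
\end{proof}

\section{The bifurcation results}\label{sec:bif}

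\subsection{The Pohozaev identity}

\begin{proposition}\label{poho}
Let $A$ be symmetric, $v\in\Omega$, and $\zeta\in\cH_1$ with $\|\zeta\|<1$. If $(1+\zeta)v=A\cL^{-1}v^p$, then $\zeta=0$.
\end{proposition}

\begin{proof}
By elliptic regularity $v$ is smooth. Put $D_\pm f=\nabla\zeta\cdot\nabla f-\frac{N\pm2}2\zeta f$. The Hessian of $\zeta$ is $-\zeta$ times the metric, so on $\Sp^N$
\begin{align*}
\Delta(\nabla\zeta\cdot\nabla f)&=\nabla\zeta\cdot\nabla\Delta f-2\zeta\Delta f+(N-2)\nabla\zeta\cdot\nabla f,\\
\Delta(\zeta f)&=\zeta\Delta f+2\nabla\zeta\cdot\nabla f-N\zeta f .
\end{align*}
These give $\cL D_-=D_+\cL$. Also $D_+^*=-D_-$ in $L^2$, so $\cL^{-1}D_+$ is skew-symmetric. Since $A$ is symmetric, $\langle A\cL^{-1}f,D_+f\rangle=0$ for every smooth $f:\Sp^N\to\R^k$.

Take $f=v^p$ and put $\sigma=\sum v_i^{p+1}$. Since $\frac{Np}{p+1}=\frac{N+2}2$, we have $v\cdot D_+f=\frac p{p+1}\operatorname{div}(\sigma\nabla\zeta)$. Therefore
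\[
0=\int_{\Sp^N}(1+\zeta)\operatorname{div}(\sigma\nabla\zeta)=-\int_{\Sp^N}\sigma|\nabla\zeta|^2 .\qedhere
\]
\end{proof}

\subsection{The functional setting}

Fix an admissible path, a closed subgroup $G\subset O(N+1)$, a number $K>1$, and an open interval $I_0\supset[a,b]$ with compact closure in $I$. A superscript $G$ denotes $G$-invariant functions. Choose $h\in C^\infty(\R)$ and $c>0$ such that
\[
h(s)=\tfrac p{p+1}s^{\frac{p+1}p}\ \text{ on }[K^{-1},K],\qquad c\le h''\le c^{-1}\ \text{ on }\R .
\]
For $f\in L^2(\Sp^N,\R^k)^G$ and $\zeta\in\cH_1^G$ with $\|\zeta\|<\frac12$, define the $C^1$ functional
\[
\mathcal J_\alpha(f,\zeta)=\int_{\Sp^N}(1+\zeta)\sum_ih(f_i)-\frac12\langle A(\alpha)\cL^{-1}f,f\rangle .
\]
Its critical points are the solutions of
\begin{equation}\label{crit}
(1+\zeta)h'(f)=A(\alpha)\cL^{-1}f,\qquad\int_{\Sp^N}\xi\sum_ih(f_i)=0 .
\end{equation}
Since $(h')^{-1}$ is Lipschitz, a finite bootstrap shows that they are continuous, and that $L^2$ convergence of critical points implies uniform convergence. Hence those with $K^{-1}<f_i<K$ form a relatively open set. By Proposition \ref{poho}, these are exactly the pairs $(v^p,0)$, where $v$ is a balanced $G$-invariant solution of \eqref{sph} in
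\[
\Omega_K=\{v\in\Omega:K^{-1}<v_i^p<K\text{ for all }i\}.
\]

Choose $m\ge1$ such that the operator norm of $A(\alpha)$ is at most $cp\lambda_m/4$ on $I_0$. As $c\le h''(1)=1/p$, all eigenvalues of $A(\alpha)$ lie below $\lambda_m$. Let $X=(\bigoplus_{n\le m}\cH_n^G)^k$, and for $y\in X$ set
\[
j_\alpha(y,\zeta)=\min_{\psi\in X^\perp}\mathcal J_\alpha(\one+y+\psi,\zeta).
\]

\begin{lemma}\label{red}
The functions $j_\alpha$ and $\nabla j_\alpha$ are continuous in $(\alpha,y,\zeta)$. The critical sets of the families $j_\alpha$ and $\mathcal J_\alpha$ are homeomorphic, with $0$ corresponding to $(\one,0)$. Each $j_\alpha$ is smooth near $0$. If $A(\alpha)$ is not resonant, the Hessian at $0$ is nondegenerate, and its negative space is isomorphic to
\begin{equation}\label{neg}
\cH_0\oplus\cH_1^G\oplus\bigoplus_{n\ge0}(\cH_n^G)^{m_n(A(\alpha))}.
\end{equation}
If $G$ is trivial, $j_\alpha$ is $O(N+1)$-invariant and this isomorphism is equivariant.
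\end{lemma}

\begin{proof}
The gradient of $\mathcal J_\alpha$ along $X^\perp$ is strongly monotone, with constant $c/2-c/4$. So the minimizer $\psi(\alpha,y,\zeta)$ is its only zero, and depends continuously on the data. It follows that $\nabla j_\alpha$ is the partial gradient of $\mathcal J_\alpha$ at the minimizer. This gives the first two claims, and uniqueness gives the invariance.

The operator $\frac1p-A\cL^{-1}$ is invertible on the continuous functions in $X^\perp$. By the implicit function theorem in that space and by uniqueness, $\psi$ is smooth in $(y,\zeta)$ near $0$, and its differential at $0$ vanishes. The Hessian of $j_\alpha$ is therefore the quadratic form
\[
\tfrac1p\langle(I-pA\cL^{-1})y,y\rangle+2\langle\one\zeta,y\rangle .
\]
On $\one\cH_1^G\times\cH_1^G$ only the last term survives. It is nondegenerate there, with negative space isomorphic to $\cH_1^G$. The other summands of \eqref{neg} are read from \eqref{lin}, since $\lambda_0<\lambda_1=1<\lambda_2$.
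\end{proof}

\subsection{Application of the bifurcation theorems}

We use the following known result. Part (a) is the continuation property of the Conley index \cite{C}. Part (b) is the alternative of Rabinowitz \cite{R}, for the Brouwer degree and for the degree of $S^1$-equivariant gradient maps \cite{D,Ry}. At a nondegenerate critical point, the components of the latter degree indexed by the nontrivial irreducible representations are, up to sign, their multiplicities in the negative space; see also \cite[Section 3]{BG}.

\begin{theorem}\label{classical}
Let $O$ be an open neighbourhood of $0$ in a Euclidean space $V$. Let $j_\alpha\in C^1(O)$, with $j_\alpha$ and $\nabla j_\alpha$ continuous on $I_0\times O$ and $\nabla j_\alpha(0)=0$. Assume that $j_a,j_b$ are $C^2$ near $0$, with nondegenerate Hessians whose negative spaces are $V_a,V_b$. Let $Z$ be the closure in $I_0\times O$ of the set of nonzero critical points, and $Z_0=[a,b]\times\{0\}$.
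\begin{itemize}
\item[(a)] If $\dim V_a\ne\dim V_b$, then $Z$ meets $Z_0$.
\item[(b)] Assume either that $\dim V_b-\dim V_a$ is odd, or that $O$ and all $j_\alpha$ are invariant under an orthogonal $S^1$-action for which some nontrivial irreducible representation has different multiplicities in $V_a$ and $V_b$. Then the component of $Z\cup Z_0$ containing $Z_0$ is noncompact, or contains a point $(\alpha,0)$ with $\alpha\notin[a,b]$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, sufficiency]
By Lemma \ref{red}, conclusion (a) for our $j_\alpha$ gives bifurcation of $G$-invariant solutions.

We claim that conclusion (b), if valid for all $K$ and $I_0$, gives global bifurcation of $G$-invariant solutions. Define $\Sigma^G$ like $\Sigma$, using only these solutions. Suppose that the component $\cC\supset\cT$ of $\Sigma^G\cup\cT$ is compact and contains no further trivial point. Choose $K$ and $I_0$ with $\cC\subset I_0\times\Omega_K$. As a compact component of a locally compact space, $\cC$ has a compact and relatively open neighbourhood contained in $I_0\times\Omega_K$. The image of this neighbourhood in $Z\cup Z_0$ is compact and open. So the image of $\cC$ is the component containing $Z_0$, against (b). This proves the claim. Global bifurcation persists when $G$ is replaced by a subgroup $G'$, because $\Sigma^G$ is a closed subset of $\Sigma^{G'}$.

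By \eqref{neg},
\[
\dim V_b-\dim V_a=\sum_n\chi_n\dim\cH_n^G .
\]
For $G=O(N+1)$, $O(N)\times O(1)$ and $O(N)$, this number is $\chi_0$, $\chi_\ev$ and $\chi_\ev+\chi_\od$ respectively. In each case the invariant solutions are radial. This proves (i) and (ii). It also proves (iii) and (iv) when $\chi_n=0$ for all $n\ge1$.

Otherwise, let $n\ge1$ be the largest index with $\chi_n\ne0$. Take $G$ trivial and let $S^1$ rotate $(\xi_1,\xi_2)$. The representation of weight $n$ occurs in $\cH_n$, through $(\xi_1+i\xi_2)^n$, but in no $\cH_l$ with $l<n$. By \eqref{neg} its multiplicities in $V_a$ and $V_b$ differ. So there is global bifurcation, and in particular bifurcation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curve}\,{\rm(i)}]
Take $G=O(N)$ if the matrices are symmetric, and $G=O(N)\times O(1)$ otherwise. The second choice is the Kelvin invariance used in \cite{GGT2}. Let $P_1$ be the projection onto $\cH_1^G$, and define on $\Omega^G\times\cH_1^G$
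\[
T(\alpha,v,\zeta)=\Bigl((1+\zeta)v-A(\alpha)\cL^{-1}v^p,\ P_1\sum_iv_i^{p+1}\Bigr).
\]
Zeros near $(\bar\alpha,\one,0)$ have $\zeta=0$, by Proposition \ref{poho} in the first case and because $\cH_1^G=\{0\}$ in the second. The derivative in $(v,\zeta)$ at that point is
\[
(\phi,\zeta)\mapsto\bigl(\phi-pA\cL^{-1}\phi+\one\zeta,\ (p+1)P_1(\one\cdot\phi)\bigr).
\]
It is Fredholm of index zero. By \eqref{lin} and (H2), its kernel is spanned by $(eY_n,0)$. Let $e^*$ be the left eigenvector for $\lambda_n$ with $e^*\cdot e=1$. The range consists of the pairs whose first entry is orthogonal to $e^*Y_n$. The transversality condition therefore reads $e^*\cdot A'(\bar\alpha)e\ne0$, which is (H3).

Since $T$ is smooth in $(v,\zeta)$, \cite[Theorem 1.7]{CR} gives a $C^1$ curve of zeros with $v=\one+\e eY_n+o(\e)$ in the sup norm. The identity $v=A\cL^{-1}v^p$ gives the same in $H^1$.
\end{proof}

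\section{Optimality of the conditions}\label{sec:opt}

Dougall's formula for products of Gegenbauer polynomials \cite[Section 6.8]{AAR} implies that
\begin{equation}\label{triple}
\int_{\Sp^N}Y_lY_mY_n>0\quad\text{if $l+m+n$ is even and }|m-n|\le l\le m+n .
\end{equation}

\subsection{Construction of the matrices}

We use $\ell$ blocks of seven equations. A block carries integers $n,m,l$, signs $\e_1,\e_2\in\{\pm1\}$, and an invertible symmetric matrix $\Gamma$. For $z\in\R^2$ put
\[
\hat z=(z_1^2,z_1z_2,z_2^2),\qquad Q(z)=\Gamma\hat z\cdot\hat z .
\]
There are two types of blocks.

\smallskip\noindent
\emph{Type I.} Here $n\ge1$, $m=n+2$, $l=2$, $\e_1=-\e_2$, and
\[
\Gamma=\begin{pmatrix}0&1&1\\1&-2&1\\1&1&0\end{pmatrix},\qquad Q(z)=2z_1^3z_2+2z_1z_2^3 .
\]
\emph{Type II.} Here $m=n\ge0$, $l=0$, $\e_1=\e_2$, and $\Gamma$ depends on $t\in[-3,3]$:
\[
\Gamma=\begin{pmatrix}3&\frac{t-1}2&0\\ \frac{t-1}2&6&\frac{t+1}2\\0&\frac{t+1}2&3\end{pmatrix},\qquad Q(z)=|z|^4\Bigl(3+\frac t2\sin2\vartheta-\frac14\sin4\vartheta\Bigr),
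\]
where $\vartheta$ is the polar angle of $z$. This $\Gamma$ is strictly diagonally dominant.

\smallskip
In the copy of $\R^7$ belonging to the block $\beta\in\{1,\dots,\ell\}$, let $\one_\beta=(1,\dots,1)$ and
\[
e_i=\tfrac1{\sqrt3}\cos\tfrac{i\pi}3,\quad f_i=\tfrac1{\sqrt3}\sin\tfrac{i\pi}3\quad(1\le i\le6),\qquad e_7=f_7=0 .
\]
The vectors $e,f$ are orthonormal, and orthogonal to $\one_\beta,e^2,ef,f^2$. These last four vectors are linearly independent: use the seventh entry, and the fact that a binary quadratic form vanishing on three lines is zero. Let $E$ be the orthogonal complement of $\one_\beta$ in their span, and $\Pi$ the orthogonal projection onto $E$. By \eqref{triple},
\[
L(s_1,s_2,s_3)=\Pi\int_{\Sp^N}\bigl(s_1e^2Y_n^2+2s_2\,ef\,Y_nY_m+s_3f^2Y_m^2\bigr)Y_l
\]
defines an isomorphism $L:\R^3\to E$.

Let $k=7\ell$, $I=(0,\ell+1)$ and $[a,b]=[\frac12,\ell+\frac12]$. Define a symmetric matrix $B=B(\alpha,t)$ by $B\one=\one$, by
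\begin{gather*}
Be=\frac{1-\e_1\varsigma(\alpha-\beta)}{\lambda_n}\,e,\qquad
Bf=\frac{1-\e_2\varsigma(\alpha-\beta)}{\lambda_m}\,f,\\
B|_E=\lambda_l^{-1}\bigl(I+\eta L\Gamma^{-1}L^T\bigr)
\end{gather*}
in each block $\beta$, and by $B=2pI$ on the orthogonal complement of all these vectors. Set $A=B^{-1}$.

Fix $\varsigma>0$ small. For all small $\eta>0$, $A$ is a positive definite element of $\cA_k$. It is resonant only at $\alpha=1,\dots,\ell$. At $\alpha=\beta$ exactly two eigenvalues are resonant, and they cross $\lambda_n$ and $\lambda_m$ in the directions $\e_1$ and $\e_2$.

\subsection{The reduced equation}

\begin{lemma}\label{normal}
One can choose $\eta>0$, and then $\rho\in(0,1)$ and $c_*,C>0$, with the following property. Let $|\alpha-\beta|\le\frac12$ and $|t|\le3$. Let $v=\one+\phi$ be a balanced radial solution for $A(\alpha,t)$ with $\|\phi\|\le\rho$. Using the data of block $\beta$, put $z=(\langle\phi,eY_n\rangle,\langle\phi,fY_m\rangle)$. Then $\|\phi\|\le C|z|$ and
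\begin{equation}\label{reduced}
\bigl|\nabla Q(z)+c_*(\alpha-\beta)(\e_1z_1,\e_2z_2)\bigr|\le\tfrac12|z|^3 .
\end{equation}
If $n=m=0$, this also holds for nonradial balanced solutions.
\end{lemma}

\begin{proof}
With $c_2=\frac{p-1}2$ and $c_3=\frac{(p-1)(p-2)}6$, equation \eqref{sph} reads
\begin{equation}\label{taylor}
M\phi:=\tfrac1pB\cL\phi-\phi=c_2\phi^2+c_3\phi^3+O(\|\phi\|^4).
\end{equation}
The symmetric operator $M$ preserves $\cN=\operatorname{span}\{eY_n,fY_m,\one Y_1\}$. On the radial functions orthogonal to $\cN$ it has an inverse. For fixed $\eta$, this inverse is bounded in the sup norm, uniformly in $\alpha$ and $t$. If $n=m=0$, the same is true without radial symmetry once $\one Y_1$ is replaced by $\one\cH_1$, and the rest of the proof is unchanged.

Let $\phi_0=z_1eY_n+z_2fY_m$. From \eqref{taylor} and \eqref{bal2} we get $\phi-\phi_0=O(\|\phi\|^2)$. For small $\rho$ this gives $\|\phi\|\le C|z|$ and $\phi^2=\phi_0^2+O(|z|^3)$. The function $\phi_0^2$ is even in $\xi_{N+1}$ and its values are orthogonal to $e$ and $f$, so $\phi_0^2\perp\cN$. Using \eqref{taylor} and \eqref{bal2} again,
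\begin{equation}\label{second}
\phi=\phi_0+c_2M^{-1}\phi_0^2+O(|z|^3).
\end{equation}
Testing \eqref{taylor} with $eY_n$ and $fY_m$ now yields
\[
-\varsigma(\alpha-\beta)(\e_1z_1,\e_2z_2)=\nabla_z\Bigl[\frac{c_2^2}2\langle M^{-1}\phi_0^2,\phi_0^2\rangle+\frac{c_3}4\langle\phi_0^2,\phi_0^2\rangle\Bigr]+O(|z|^4),
\]
where the last constant may depend on $\eta$.

The component of $\phi_0^2$ in $EY_l$ is $(L\hat z)Y_l$, and on this space $M=\eta L\Gamma^{-1}L^T$. On the other components of $\phi_0^2$, the operator $M^{-1}$ stays bounded as $\eta\to0$. So the bracket equals $\frac{c_2^2}{2\eta}(Q+\eta\widetilde Q)$, where $\widetilde Q$ is a quartic form with coefficients bounded uniformly in $\eta,\alpha,t$. Choosing first $\eta$ and then $\rho$ small gives \eqref{reduced}, with $c_*=2\eta\varsigma/c_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, necessity]
If $\chi=0$, take a constant nonresonant positive definite path and use Lemma \ref{nec}. This settles (iii). Let $\chi\ne0$. A block of type I contributes $\pm1$ to $\chi_n$ and $\mp1$ to $\chi_{n+2}$, and a block of type II contributes $\pm2$ to $\chi_n$. Hence $\chi$ can be realized
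\begin{itemize}
\item with blocks of type I, if the condition in (i) fails;
\item with blocks of both types, if the condition in (ii) fails;
\item with blocks of type II having $n=0$, if the condition in (iv) fails.
\end{itemize}
We take the analytic path $A(\alpha,t(\alpha))$, where $t(\alpha)=3\cos(2\pi R\alpha)$ and $R$ is a large integer. The constants of Lemma \ref{normal} do not depend on $R$. Below, solutions are balanced, and they are radial except in the third case.

Let $\beta$ be of type I. The scalar product of the vector in \eqref{reduced} with $(z_2,z_1)$ gives
\[
2(z_1^4+6z_1^2z_2^2+z_2^4)\le\tfrac12|z|^4 .
\]
So $z=0$ and $v=\one$. By Lemmas \ref{reg} and \ref{nec}, this proves (i).

Let $\beta$ be of type II and $z\ne0$. Since $Q\ge\frac54|z|^4$, the radial and angular parts of \eqref{reduced} give
\begin{equation}\label{polar}
|z|^2\le c_*|\alpha-\beta|,\qquad|t\cos2\vartheta-\cos4\vartheta|\le\tfrac12 .
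\end{equation}
As $2\cos^22\vartheta-\cos4\vartheta=1$, the equality $t=2\cos2\vartheta$ is impossible. Let $\cK_\beta$ be the set of nontrivial solutions such that
\[
|\alpha-\beta|\le\tfrac1{2R},\qquad\|v-\one\|\le\rho,\qquad t(\alpha)\ge2\cos2\vartheta .
\]
The third inequality is strict on $\cK_\beta$, as just seen. The first is strict because $t=-3$ when $|\alpha-\beta|=\frac1{2R}$. The second is strict for large $R$, by \eqref{polar}. So $\cK_\beta$ is open in the set of nontrivial solutions. Since $t(\beta)=3$, it contains all those close to $(\beta,\one)$.

The solutions with $\alpha\in[a,b]$ and $\|v-\one\|\le\rho$ form a compact set, and a limit of points of $\cK_\beta$ lies in $\cK_\beta\cup\cT$. Hence the union of $\cT$ and all the $\cK_\beta$ is compact. By Lemma \ref{nec} and the above, it is also open in $\Sigma_\rad\cup\cT$, or in $\Sigma\cup\cT$ in the third case. It therefore contains the component of $\cT$, and (ii) and (iv) follow.
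\end{proof}

\subsection{Nonsymmetric matrices}

\begin{proof}[Proof of Theorem \ref{curve}\,{\rm(ii)}]
Let $e=(1,-1,0)$ and $g=(1,0,-1)$. Define $A=B^{-1}$ by
\[
B\one=\one,\qquad Be=\frac{1-\alpha}{\lambda_n}\,e,\qquad Bg=\frac{1+\eta}{\lambda_{n+1}}\,g .
\]
For small $\eta>0$, (H1)--(H4) hold at $\bar\alpha=0$. The operator $M$ of \eqref{taylor} is diagonal in the basis $\one Y_j,eY_j,gY_j$.

Let $\one+\phi$ be a balanced radial solution with $\alpha$ and $\phi$ small, and let $\phi_0=z\,eY_n$ be its component along $eY_n$. The square $\phi_0^2$ involves only even $j$, while $n$ is odd. So $\|\phi\|\le C|z|$ and \eqref{second} hold as before. Since $e,g\perp\one$, we have $\langle M\phi,\one Y_1\rangle=0$. Testing \eqref{taylor} with $\one Y_1$ and using $\sum e_i^3=0$, we get
\[
z^3\bigl\langle M^{-1}(e^2Y_n^2),\,eY_nY_1\bigr\rangle=O(z^4).
\]
Now $e^2=\frac23\one-\frac13e+\frac23g$ and $e\cdot g=1$. As $\eta\to0$, the coefficient of $z^3$ is therefore
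\[
\frac2{3\eta}\int_{\Sp^N}Y_n^2Y_{n+1}\int_{\Sp^N}Y_1Y_nY_{n+1}+O(1).
\]
By \eqref{triple} it is at least $1$ for small $\eta$. Thus $z=0$ for all sufficiently small solutions, and Lemma \ref{reg} concludes the proof.
\end{proof}

\section{The case of two equations}\label{sec:two}

\subsection{Bounds along the branches}

Put $\gamma=\frac{N-2}2$. For $|w|\le1$ let
\[
F_\pm(w)=\tfrac12\bigl((1+w)^p\pm(1-w)^p\bigr),\qquad\kappa(w)=\frac1p\sum_{j\ge1}\binom p{2j+1}w^{2j},
\]
so that $F_-(w)=p(1+\kappa(w))w$. We have $1\le F_+\le\min(2^{p-1},1+Cw^2)$. If $N=6$, then $\kappa=0$. Otherwise all nonzero coefficients of $\kappa$, which include the first, have the sign of $6-N$. Hence
\begin{equation}\label{kappa}
|\kappa(w)|\le|\kappa(1)|w^2,\qquad1+\kappa(1)=2^{p-1}/p\ge\log2>\tfrac23 .
\end{equation}

For a nontrivial radial solution set $s=\frac{v_1+v_2}2$, $d=\frac{v_1-v_2}2$ and $w=d/s$. These are functions of the angle $\theta\in[0,\pi]$ given by $|x|=\tan\frac\theta2$, and
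\begin{equation}\label{sd}
\cL s=s^pF_+(w),\qquad\cL d=p\Lambda s^{p-1}(1+\kappa(w))\,d .
\end{equation}
The maximum principle gives $s>0$ on $\Sp^N$. Also $|w|\le1$ and $d\not\equiv0$. By uniqueness for the linear equation, $d$ does not vanish at the poles and its zeros are simple.

Let $(S,D)=\gamma^{-\gamma}|x|^\gamma U\,(s,d)$, as functions of $t=\gamma\log|x|$. Then $S=c_Ns\sin^\gamma\theta$ with $c_N>0$, and this is comparable to $se^{-|t|}$. For $\Lambda>0$,
\begin{gather}
-S''+S=S^pF_+(w),\qquad-D''+D=\Lambda S^pF_-(w),\label{EF}\\
S'^2-S^2+\frac{D'^2-D^2}\Lambda+\frac{2S^{p+1}}{p+1}\bigl(F_+(w)+wF_-(w)\bigr)=0 .\label{energy}
\end{gather}
Indeed, the left side of \eqref{energy} is constant by \eqref{EF}, and tends to $0$ at infinity. Moreover
\begin{equation}\label{Sbounds}
S=\tfrac12e^{-|t|}*\bigl(S^pF_+(w)\bigr),\qquad|S'|\le S,\qquad\tfrac12\le\max S\le C(N).
\end{equation}
Here the convolution formula gives $|S'|\le S$, and then $S\ge cS^p$. The lower bound follows from \eqref{EF} at a maximum point.

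\begin{lemma}\label{neck}
The critical values of $S$ are bounded below by a constant $c_0>0$ in each of the following classes of solutions:
\begin{itemize}
\item[(a)] those with $1\le\Lambda\le\Lambda^*$ and $\|w\|\le\tau^*$, where $\Lambda^*$ and $\tau^*<1$ are given;
\item[(b)] those with $\Lambda\ge\Lambda_0$, where $\Lambda_0=\Lambda_0(N)$ is large.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose $S_j'(t_j)=0$ and $S_j(t_j)\to0$. By \eqref{EF} and \eqref{Sbounds}, a subsequence of $(S_j,D_j)(t_j+t)/S_j(t_j)$ converges in $C^1_{\rm loc}$ to a pair $(\cosh t,\,b_+e^t+b_-e^{-t})$ with $|b_\pm|\le\tau^*/2$. In the limit \eqref{energy} gives $-4b_+b_-=\Lambda\ge1$, which is impossible.

(b) Let $S'(t_0)=0$ and $h=(1+\Lambda S(t_0)^{p-1})^{-1/2}$. On $[t_0,t_0+h]$ we have $|D|\le CS(t_0)$ and $|D''|\le CS(t_0)h^{-2}$. Taylor's formula gives $|D'(t_0)|\le CS(t_0)/h$. Then \eqref{energy} yields $1\le C(\Lambda^{-1}+S(t_0)^{p-1})$.
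\end{proof}

\begin{proof}[Proof of Theorem \ref{bands}\,{\rm(i)}]
In the class defining $\cC_n$, $s$ is even and $d$ has the parity of $n$ in $\xi_{N+1}$. In this class exactly one eigenvalue of \eqref{lin} changes sign at $\Lambda=\lambda_n$. By \cite{R}, $\cC_n$ is noncompact or contains another trivial point; compare \cite[Theorem 2.1]{GGT2}.

The number of zeros of $d$ is locally constant on nontrivial solutions. Near a trivial point $(\lambda_m,\one)$ it equals $m$, since $d/\|d\|$ is $C^1$-close to a multiple of $Y_m$. So it equals $n$ along $\cC_n$. Hence $\cC_n$ contains no other trivial point, and is noncompact.

If $\Lambda=1$, then $u_1$ and $u_2$ are concentric bubbles and $d$ has one zero. So $\Lambda>1$ on $\cC_n$. By \eqref{Sbounds}, $S\ge\frac1{2e}$ on an interval of length $2$. Sturm comparison on this interval for
\[
D''+\bigl(p\Lambda(1+\kappa(w))S^{p-1}-1\bigr)D=0
\]
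gives $\Lambda\le C(N)n^2$.

It remains to exclude that $\|w\|\le\tau^*<1$ on $\cC_n$, since $\cC_n$ is connected. Assume this bound. Take $0<c_1<c_0$ so small that $q:=(1-2^{p-1}c_1^{p-1})^{1/2}>1/p$. By Lemma \ref{neck}(a), the set $\{S\ge c_1\}$ is an interval $[-T,T]$. We have
\[
(S^2w')'+S^{p+1}\,\frac{\Lambda F_-(w)-wF_+(w)}w\,w=0 .
\]
The fraction is at least $(1-w^2)\frac{(1+w)^{p-1}-(1-w)^{p-1}}{2w}\ge c(\tau^*)>0$. Since $w$ has $n$ zeros, Sturm comparison bounds $T$ uniformly on $\cC_n$.

For $|t|>T$ we have $S''\ge q^2S$, so $S\le Ce^{-q|t|}$. As $pq>1$, \eqref{Sbounds} improves this to $C^{-1}e^{-|t|}\le S\le Ce^{-|t|}$. Thus $v_1,v_2$ are uniformly bounded above and away from zero. The identity $v=A\cL^{-1}v^p$ then makes $\cC_n$ compact, a contradiction.
\end{proof}

\subsection{The phase shift of the limit equation}

Let $Z$ solve $Z''+(1+\omega)Z=0$ and behave like a positive power of $r$ at $r=0$. Put $R=(Z^2+Z'^2)^{1/2}$. The \emph{angle} of $Z$ is the continuous function $\varphi$ with $\cot\varphi=Z'/Z$ and $\varphi(0^+)=0$. Then
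\begin{equation}\label{prufer}
\varphi'=1+\omega\sin^2\varphi,\qquad|R'|\le|\omega|R .
\end{equation}

For $|\tau|\le1$ let $y=y_\tau$ solve
\begin{equation}\label{limit}
y''+\frac{N-1}ry'+(1+\kappa(y))y=0,\qquad y(0)=\tau,\quad y'(0)=0 .
\end{equation}
With $\Phi(y)=2\int_0^y(1+\kappa(\sigma))\sigma\,d\sigma$, the function $y'^2+\Phi(y)$ is nonincreasing. So $|y|\le|\tau|$. Let $m=1$ if $N\le6$ and $m=2$ if $N\ge7$, and put
\[
\mathcal E=(ry'+my)^2+m(N-2-m)y^2+r^2\Phi(y).
\]
A direct computation gives
\begin{equation}\label{lyap}
\mathcal E'=-2r\bigl[(N-2-m)y'^2+m(1+\kappa(y))y^2-\Phi(y)\bigr]\le0 .
\end{equation}
For the sign, note that $y^2\le\Phi\le(1+\kappa)y^2$ if $N\le6$, and $\frac23y^2\le\Phi\le y^2$ if $N\ge7$. Thus
\begin{equation}\label{decay}
r^2\Phi(y)\le m(N-2),\qquad|y|+|y'|\le\frac{C}{1+r}.
\end{equation}

The function $Z_\tau=r^{\frac{N-1}2}y_\tau/\tau$, defined by continuity for $\tau=0$, solves the above equation with $\omega=\kappa(y_\tau)-(\gamma^2-\frac14)r^{-2}$. By \eqref{decay}, $\omega=O(r^{-2})$ uniformly in $\tau$. So its angle satisfies
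\[
\varphi_\tau(r)=r-\tfrac{(N-3)\pi}4+\delta(\tau)+O(1/r)\qquad(r\to\infty),
\]
with $\delta$ continuous and even. Recall that, for $b>0$, the Bessel function of order $b$ times $\sqrt r$ has $\omega=-(b^2-\frac14)r^{-2}$. Its angle is asymptotic to $r/(b+\frac12)$ at $0$, and equals $r-\frac{b\pi}2+\frac\pi4+o(1)$ at infinity. Taking $b=\gamma$ gives $\delta(0)=0$. We define
\[
J_N=-\tfrac2\pi\,\delta([0,1]).
\]
The next lemma shows that $J_N$ has the form stated in Theorem \ref{bands}.

\begin{lemma}\label{shift}
If $N=6$, then $\delta=0$. If $N\ne6$ and $0<\tau\le1$, then $\delta(\tau)$ is nonzero with the sign of $6-N$, and $|\delta(\tau)|<\frac\pi2$.
\end{lemma}

\begin{proof}
The case $N=6$ is clear, so let $N\ne6$. The identity $Z_\tau Z_0'-Z_\tau'Z_0=\int_0^r\kappa Z_\tau Z_0$ shows that $\psi=\varphi_\tau-\varphi_0$ has the sign of $\kappa$ for small $r$. By \eqref{prufer}, $\psi'=O(r^{-2})\psi+\kappa\sin^2\varphi_\tau$. So $\psi$ keeps this sign and has a nonzero limit.

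If $N=4,5$, then $\kappa(1)\le\frac13$, and \eqref{kappa} and \eqref{decay} give $r^2\kappa\le\frac23\gamma$. Compare the angle with that of the Bessel function of order $b=(\gamma^2-\frac23\gamma)^{1/2}>\gamma-1$. This gives $\delta\le\frac\pi2(\gamma-b)<\frac\pi2$. If $N\ge7$, then $r^2\kappa\ge-2\gamma$. Comparison with $b=(\gamma^2+2\gamma)^{1/2}<\gamma+1$ gives $\delta>-\frac\pi2$.

Let $N=3$ and $\varphi=\varphi_\tau$. Now $\omega=\kappa=2y^2+\frac15y^4\le\frac{11}5y^2$ and $\delta=\lim(\varphi-r)$. We estimate in three steps the integral of
\[
\frac{d(\varphi-r)}{d\varphi}=1-\frac1{1+\kappa\sin^2\varphi}.
\]
On $0\le\varphi\le\frac\pi2$ we use $\kappa\le\frac{11}5$. The contribution is at most
\[
\tfrac\pi2\bigl(1-\tfrac{\sqrt5}4\bigr)<0.442\,\tfrac\pi2 .
\]
In particular $r^2\ge\frac{5\pi^2}{64}>\frac34$ when $\varphi\ge\frac\pi2$.

From \eqref{limit} we get $y\ge\tau(1-\frac8{15}r^2)$, and from \eqref{lyap} we get $\mathcal E'\le-2ry^4$. Hence, for $r^2\ge\frac34$,
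\[
(ry)^2+((ry)')^2\le\mathcal E\le\tau^2-\tfrac38\bigl(1-(\tfrac35)^5\bigr)\tau^4\le\tau^2-\tfrac13\tau^4\le\tfrac23 .
\]
So $\kappa\le\frac{22}{15}r^{-2}\sin^2\varphi\le2\sin^2\varphi$ when $\varphi\ge\frac\pi2$. The contribution of $\frac\pi2\le\varphi\le\pi$ is therefore at most
\[
\frac\pi2-\int_{\pi/2}^\pi\frac{d\varphi}{1+2\sin^4\varphi}=\frac\pi2\Biggl(1-\sqrt{\frac{1+\sqrt3}6}\Biggr)<0.326\,\frac\pi2 .
\]
Finally, as long as $\varphi-r\le\frac\pi2$, the contribution of $\varphi\ge\pi$ is at most
\[
\frac{22}{15}\int_{\pi/2}^\infty\frac{\cos^4\sigma}{\sigma^2}\,d\sigma\le\frac{22}{15}\cdot\frac38\cdot\frac2\pi<0.223\,\frac\pi2 .
\]
Here $\cos^4$ was replaced by its mean $\frac38$. This is Chebyshev's inequality on each period: on $[0,\frac\pi2]$, $\cos^4\sigma$ decreases and $(j\pi+\sigma)^{-2}+(j\pi-\sigma)^{-2}$ increases. The three bounds add up to $0.991\,\frac\pi2$. So $\varphi-r$ never reaches $\frac\pi2$, and $\delta<\frac\pi2$.
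\end{proof}

\subsection{Large coupling}

For $\Lambda=\lambda_\nu$ define $\mu>0$ by $\mu^2=\frac{N(N+2)}4\Lambda$. Then $\mu=\nu+\frac{N-1}2+o(1)$ as $\nu\to\infty$. Put $r=\mu\theta$ and $Z(r)=(\mu\sin\theta)^{\frac{N-1}2}d$.

\begin{lemma}\label{half}
Fix $\theta_1\in[\frac\pi2,\pi)$. Consider a sequence of nontrivial radial solutions of \eqref{sd} with $|w|\le1$, $\mu\to\infty$, $s(0)=1+O(\mu^{-3/2})$ and $w(0)\to\tau$. Then
\[
|s-1|+\theta^{1/2}\Bigl|\frac{ds}{d\theta}\Bigr|\le C\mu^{-3/2}\ \text{ on }[0,\theta_1],\qquad\max_{[0,\theta_1]}|w|\to|\tau| ,
\]
and the angle of $Z$ at $\theta=\frac\pi2$ equals $\frac{\mu\pi}2-\frac{(N-3)\pi}4+\delta(\tau)+o(1)$.
\end{lemma}

\begin{proof}
Let $[0,\theta_*]\subset[0,\theta_1]$ be the largest interval on which $|s-1|\le\mu^{-5/4}$. The first equation of \eqref{sd} gives
\[
\frac{ds}{d\theta}=\frac{N(N-2)}4\int_0^\theta\Bigl(\frac{\sin\sigma}{\sin\theta}\Bigr)^{N-1}\bigl(s-s^pF_+(w)\bigr)\,d\sigma .
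\]
Since $N\ge3$, on $[0,\theta_*]$ this implies
\begin{equation}\label{ds}
\Bigl|\frac{ds}{d\theta}\Bigr|\le C\int_0^\theta\frac{\sigma^2}{\theta^2}\bigl(|s-1|+w^2\bigr)\,d\sigma .
\end{equation}
In particular $|s-s(0)|\le C\theta^2$. So $\theta_*\ge c\mu^{-5/8}$ and $\mu\theta_*\to\infty$. In the variable $r$, the second equation of \eqref{sd} tends to \eqref{limit}. Hence $d\to y_\tau$ and $d/d(0)\to y_\tau/\tau$ in $C^1_{\rm loc}[0,\infty)$. Moreover $Z''+(1+\omega)Z=0$, where
\begin{equation}\label{omega}
|\omega|\le C(r^{-2}+w^2+\mu^{-5/4})\quad\text{on }(0,\mu\theta_*].
\end{equation}

Fix $r_0\ge1$. By \eqref{decay}, eventually $R(r_0)\le C_0r_0^{(N-3)/2}$, with $C_0$ independent of $r_0$. For $r\ge r_0$, as long as $R\le2C_0r_0^{(N-3)/2}$, we have $|w|\le C/r$. Then
\[
\int_{r_0}^r|\omega|\le C(r_0^{-1}+\mu^{-1/4}).
\]
For large $r_0$ and $\mu$ this is less than $\log2$. By \eqref{prufer}, the bound on $R$ therefore persists, and $|w|\le C/(1+r)$ on $[0,\mu\theta_*]$.

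Inserting $w^2\le C(\mu\sigma)^{-3/2}$ into \eqref{ds} gives
\[
\Bigl|\frac{ds}{d\theta}\Bigr|\le C\int_0^\theta|s-1|\,d\sigma+C\mu^{-3/2}\theta^{-1/2}.
\]
Gronwall's lemma yields the stated bound for $s$ on $[0,\theta_*]$. This forces $\theta_*=\theta_1$ for large $\mu$. The claim on $\max|w|$ follows from the decay of $w$ and from $|y_\tau|\le|\tau|$. Finally, for any $r_1\ge1$, \eqref{prufer} and \eqref{omega} give
\[
\varphi(\tfrac{\mu\pi}2)-\tfrac{\mu\pi}2=\varphi_\tau(r_1)-r_1+O(1/r_1)+o(1),
\]
and we let $r_1\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bands}\,{\rm(ii), (iii)}]
Take any sequence of nontrivial radial solutions with $\nu\to\infty$, and let $n$ denote the number of zeros of $d$. Passing to a subsequence, $w(0)\to\tau_+$ and $w(\pi)\to\tau_-$. Dilations do not change these quantities or $\|w\|$.

First dilate so that $s(0)=1$. With $c_0$ from Lemma \ref{neck}(b), choose $\theta_1\in(\frac\pi2,\pi)$ such that $2c_N\sin^\gamma\theta_1<c_0$. By Lemma \ref{half}, eventually $S<c_0$ and $S'<0$ at $\theta_1$. So $S$ has no critical point beyond $\theta_1$. At a critical point in $(0,\theta_1]$ we have $|\cot\theta|\le C\mu^{-3/2}\theta^{-1/2}$. Thus all critical points of $S$ lie at $t=O(\mu^{-3/2})$.

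A translation by $t_0$ multiplies $s(0)$ by $e^{t_0}$. Hence, if we instead dilate so that $S$ is maximal at $t=0$, then $s(0)=1+O(\mu^{-3/2})$. The same argument for the reflected solution gives $s(\pi)=1+O(\mu^{-3/2})$.

We can now apply Lemma \ref{half} from both poles. Since $d$ has $n$ zeros, the two angles at $\theta=\frac\pi2$ add up to $(n+1)\pi$. Thus
\[
\mu\pi-\tfrac{(N-3)\pi}2+\delta(\tau_+)+\delta(\tau_-)=(n+1)\pi+o(1).
\]
Recalling the relation between $\mu$ and $\nu$, we obtain
\begin{equation}\label{quant}
\nu-n\to-\frac{\delta(\tau_+)+\delta(\tau_-)}\pi\in J_N,\qquad\|w\|\to\max(|\tau_+|,|\tau_-|).
\end{equation}
This proves (iii).

The interval $I_n$ contains $0$. Since $J_N\subset(-1,1)$, \eqref{quant} shows that it contains neither $1$ nor $-1$ for large $n$. So $I_n\subset(-1,1)$, and \eqref{quant} applies to any choice of nontrivial points of $\cC_n$ as $n\to\infty$. Hence $I_n$ eventually lies in any neighbourhood of $J_N$.

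Conversely, let $0<\tau<1$. By part (i), each $\cC_n$ contains a solution with $\|w\|=\tau$, and $|w(0)|=|w(\pi)|$ by symmetry. For these solutions \eqref{quant} gives $|\tau_\pm|=\tau$ and $\nu-n\to-\frac2\pi\delta(\tau)$. Such limits are dense in $J_N$, which proves (ii).
\end{proof}

\end{document}
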